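\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\D{\mathcal{D}}
\def\e{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Removable sets and Allard-type regularity for Lipschitz boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-varifolds, of any codimension, whose second fundamental form $A$ is integrable away from a closed set $B$. Nothing is assumed about their mass or density near $B$. We show that $B$ is removable if $\H^{k-1}(B)=0$, and more generally if $B$ is purely unrectifiable with $\sigma$-finite $\H^{k-1}$-measure. This solves the extension problem studied by Harvey and Lawson for minimal submanifolds with $\int|A|<\infty$. If $B$ lies in a Lipschitz graph, with arbitrary constant, we show that the first variation is a Radon measure across $B$. If moreover the varifold is integral and $A\in L^p$, $p>k$, then near every boundary point it is a finite sum of multiple-valued $C^{1,1-k/p}$ graphs.
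\end{abstract}

\maketitle

\section{Introduction}

The boundary theory of varifolds began in 1975, when Allard \cite{al2} carried his interior theorem \cite{al1} up to a $(k-1)$-dimensional boundary $B$ of class $C^{1,1}$. Bourni \cite{bo} later did the same for $B$ of class $C^{1,\alpha}$. For a smooth $k$-dimensional submanifold $M$ of $B_1(0)\setminus B$ with mean curvature in $L^p$, $p>k$, their work says two things. First, the first variation of $M$ is a Radon measure across $B$. Second, if the area of $M$ is close to that of a half-disk, then $M$ is a $C^{1,\gamma}$ manifold with boundary near the origin. Both statements come from monotonicity formulae, and these use the regularity of $B$.

Much less is known when $B$ is only a closed set. One expects that a set with $\H^{k-1}(B)=0$ cannot be a boundary at all, so that a minimal submanifold of its complement has finite area and is stationary across it. This holds for solutions of the minimal surface equation \cite{ds,si} and for complex varieties \cite{sh}. For general minimal varieties the problem goes back to Harvey and Lawson \cite{hl1}. The general results that we know of in the literature either stop at dimension $k-2$ (see also \cite{hl2}), or need the area ratios to be bounded near $B$, as they are for Lipschitz graphs \cite{di}. The obstacle is again that no monotonicity formula is available at $B$.

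The purpose of this paper is to show that monotonicity can be dispensed with when the second fundamental form $A$ is integrable. In the smooth case our results read as follows. Let $M$ be a $k$-dimensional submanifold, of any codimension, properly immersed in $B_1(0)\setminus B$, with $\int_M|A|^q<\infty$ for some $q\ge1$. Its area is not assumed to be finite.
\begin{enumerate}
\item If $\H^{k-1}(B)=0$, or if $B$ is purely unrectifiable with $\sigma$-finite $\H^{k-1}$-measure, then $M$ has locally finite area and its first variation has no part on $B$. In particular, if $M$ is minimal, it is stationary in $B_1(0)$ (Theorem~\ref{removable}).
\item If $B$ lies in a $(k-1)$-dimensional Lipschitz graph, however large its constant, then $M$ has locally finite area and its first variation is a Radon measure (Theorem~\ref{firstvar}).
\item If in (2) we have $q>k$, then near every point of $B$, $M$ is a finite union of multiple-valued graphs over Lipschitz domains, each $C^{1,1-k/q}$ up to the boundary. No assumption on the density is needed (Theorem~\ref{main}).
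\end{enumerate}
The class of sets allowed in (1) is in fact larger, and contains sets of full Hausdorff dimension. One consequence is that embedded minimal hypersurfaces of finite total curvature, of dimension at least three, extend smoothly across all of these sets (Corollary~\ref{minimal}). For isolated singularities, see \cite{dz} and the references there.

Statement (3) extends to the boundary the interior theorem of Hutchinson \cite{hu2}. Curvature varifolds with boundary were introduced by Mantegazza \cite{ma}, who takes the finiteness of the boundary measure as part of the definition; see \cite{kz} for recent work with a prescribed boundary. We stress that our hypothesis is on $A$, and not only on the mean curvature. Thus our results do not contain those of \cite{al2,bo}, and they do not decide whether $\H^{k-1}$-null sets are removable for all stationary varifolds. For the full class of sets in Theorem~\ref{removable}, the hypothesis on $A$ cannot be dropped (Remark~\ref{necessary}).

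The main idea, presented in Section~\ref{sec3}, is to cut off near $B$ in directions in which the cut-off is never differentiated. Let $\ell$ be a linear map to $\R^{k-1}$. We test with vector fields tangent to the curves $M\cap\{\ell=\mathrm{const}\}$. Multiplying such a field by a function of $\ell(x)$ produces no error term. The price is that the field depends on the tangent plane, and this is where $A$ enters. The idea is related to Federer's theorem that a flat chain cannot be carried by a set with null projections \cite[4.1.20]{fe}. In Section~\ref{sec4} we project the varifold to $\R^k$, and observe that the $\ell^p$-norm of a test function over the fibre is a $W^{1,p}$ function on either side of the projected boundary. Differentiating a projected varifold is a device of Allard \cite{al3}, also used in \cite{ddg}. Section~\ref{sec2} fixes the setting.

\section{Notation and Preliminaries}\label{sec2}

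Let $2\le k<N$, let $U\subset\R^N$ be open and let $B\subset U$ be relatively closed. We write $G$ for the Grassmannian of $k$-planes in $\R^N$, and identify $S\in G$ with the orthogonal projection onto it. Throughout, $V$ is a $k$-varifold in $U\setminus B$, that is, a Radon measure on $(U\setminus B)\times G$. We extend it by zero to $U\times G$. A priori the extension is not locally finite.

\begin{definition}
A \emph{tangent field} on an open set $\Omega\subset\R^N$ is a map $Y\in C^1_c(\Omega\times G;\R^N)$ with $Y(x,S)\in S$ for all $(x,S)$. We write $\dvg Y$ for its divergence in $x$, and $D_SY$ for its derivative in $S$.
\end{definition}

If $X\in C^1_c(\Omega;\R^N)$, then $SX$ is a tangent field and $\dvg(SX)=\dvg_SX$. Hence the first variation is $\delta V(X)=\int\dvg(SX)\,dV$.

We always assume that
\begin{equation}\label{curv}
\Big|\int\dvg Y\,dV\Big|\le\int\big(|Y|+|D_SY|\big)\,d\kappa
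\quad\text{for all tangent fields $Y$ on }U\setminus B.
\end{equation}
Here $\kappa=\kappa_0+aV$, where $\kappa_0$ is a measure on $(U\setminus B)\times G$, $a\ge0$ is a Borel function and, for some $p\in(1,\infty)$,
\begin{equation}\label{finite}
\kappa_0(K\times G)+\int_{K\times G}a^p\,dV<\infty\quad\text{for every compact }K\subset U.
\end{equation}

\begin{remark}\label{examples}
Suppose that $V$ is the varifold of a properly immersed submanifold $M$ of $U\setminus B$. Then $x\mapsto Y(x,T_xM)$ is tangent to $M$, and its divergence on $M$ differs from $\dvg Y$ by at most $c|A||D_SY|$. So \eqref{curv} holds with $\kappa=c|A|V$. If $\int_M|A|^q<\infty$, then \eqref{finite} holds too: take $a=0$ when $q=1$, and $\kappa_0=0$, $p=q$ when $q>1$.

The same is true for the curvature varifolds of Hutchinson \cite{hu1}, as one sees by applying their defining identity to the components of $Y$. The measure $\kappa_0$ also allows for junctions and boundaries away from $B$, as in \cite{ma}.
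\end{remark}

We consider two kinds of sets $B$. To each we attach a family $\D$ of linear maps $\ell:\R^N\to\R^{k-1}$, whose closure has non-empty interior.

\begin{definition}
We say that $B$ is \emph{thin} if the closure of
$\D=\{\ell:\mathcal L^{k-1}(\ell(B))=0\}$
has non-empty interior.
\end{definition}

\begin{remark}\label{thinsets}
Sets with $\H^{k-1}(B)=0$ are thin. So are purely $(k-1)$-unrectifiable sets of $\sigma$-finite $\H^{k-1}$-measure, since by the Besicovitch--Federer theorem \cite[3.3.13]{fe} almost all of their projections onto $(k-1)$-planes are null.

A thin set can also be large. Let $E$ consist of the numbers $\sum_{i\ge1}\epsilon_i2^{-i}$, $\epsilon_i\in\{0,1\}$, with $\epsilon_i=0$ whenever $j!<i\le j!+j$ for some $j$. Then $E^N$ lies within $\sqrt N\,2^{-j!-j}$ of the lattice $2^{-j!}\mathbb Z^N$ for every $j$. So $\ell(E^N)$ is null for every rational $\ell$, and $E^N$ is thin. On the other hand, the prescribed digits have density zero. Hence the natural product measure $m$ on $E^N$ satisfies $m(B_r(x))\le C_sr^s$ for every $s<N$.
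\end{remark}

The second kind of set is a subset of a \emph{Lipschitz graph}
\[
\Gamma=\{(y,g(y)):y\in\R^{k-1}\},\qquad g:\R^{k-1}\to\R^{N-k+1},\quad \operatorname{Lip}g\le L.
\]
In this case we put $\ell_0(y,z)=y$ and $\D=\{\ell:\|\ell-\ell_0\|<(2+2L)^{-1}\}$. For $\ell\in\D$, the map $y\mapsto\ell(y,g(y))$ differs from the identity by a $\frac12$-Lipschitz map. So $\ell$ is a bi-Lipschitz bijection from $\Gamma$ onto $\R^{k-1}$. Consequently, for any unit vector $e$, the map
\begin{equation}\label{pi}
\pi:\R^N\to\R^{k-1}\times\R,\qquad\pi(x)=(\ell(x),e\cdot x),
\end{equation}
sends $\Gamma$ onto the graph $\{t=g_\pi(y)\}$ of a Lipschitz function. We denote the two open sides of this graph by $\Omega_\pi^\pm$.

For a linear map $P$ from $\R^N$ to $\R^{k-1}$ or $\R^k$, we let $G_P$ be the open set of planes $S$ on which $P$ is surjective. For $S\in G_\ell$, the line $S\cap\ker\ell$ depends smoothly on $S$. An \emph{$\ell$-field} is a smooth map $\tau:G\to\R^N$, supported in $G_\ell$, such that $\tau(S)\in S\cap\ker\ell$ and $\tau\cdot e\ge|\tau|/2$ for some fixed unit vector $e$. With $\pi$ as in \eqref{pi}, we then have $S\in G_\pi$ whenever $\tau(S)\ne0$.

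\begin{lemma}\label{span}
There are finitely many $\ell_i\in\D$, $\ell_i$-fields $\tau_i$ and smooth maps $\alpha_i:G\to\R^N$, depending only on $\D$, such that
\[
v=\sum_i(\alpha_i(S)\cdot v)\,\tau_i(S)\qquad\text{for all }S\in G,\ v\in S.
\]
\end{lemma}

\begin{proof}
Fix $S_0\in G$. The maps $\ell$ with $S_0\in G_\ell$ form an open dense set, and on this set $\ell\mapsto S_0\cap\ker\ell$ is continuous and open. Therefore
\begin{equation}\label{lines}
\text{the lines $S_0\cap\ker\ell$, with $\ell\in\D$ and $S_0\in G_\ell$, are dense in an open cone of $S_0$.}
\end{equation}
Choose $k$ of these lines that span $S_0$. The corresponding lines $S\cap\ker\ell$ span $S$ for $S$ near $S_0$. Multiplying their unit vectors by a bump function, we obtain $\ell$-fields. Since $G$ is compact, finitely many such fields $\tau_i$ span every $S$. The symmetric matrix $P(S)=\sum_i\tau_i\otimes\tau_i+(I-S)$ is then invertible and preserves $S$, and we take $\alpha_i=P^{-1}\tau_i$.
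\end{proof}

\begin{lemma}\label{ac}
Let $\pi:\R^N\to\R^k$ be linear and let $Z\subset\R^k$ be Lebesgue null. Then $V(\pi^{-1}(Z)\times G_\pi)=0$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C^1_c((U\setminus B)\times G_\pi)$, and let $u$ be the image of the measure $\varphi V$ under $(x,S)\mapsto\pi(x)$. Using \eqref{curv} with $Y=h(\pi(x))\,\varphi\,(\pi|_S)^{-1}e_i$, we get $|\int\partial_ih\,du|\le C\sup|h|$ for all $h\in C^1_c(\R^k)$. So $u$ is a $BV$ function, and $u(Z)=0$.
\end{proof}

Finally, we fix smooth functions $\zeta_j:U\to[0,1]$ that vanish near $B$ and converge to $1$ pointwise on $U\setminus B$.

\section{First Variation and Removable Sets}\label{sec3}

Throughout this section $V$ satisfies \eqref{curv} and \eqref{finite}, and $B$ is either thin or contained in a Lipschitz graph $\Gamma$. We first describe the cut-off functions.

Let $\ell\in\D$, let $\pi$ be as in \eqref{pi}, and let $K\subset U$ be compact. Let $Y$ be a tangent field on $U$, supported in $K\times G$, \emph{with values in $\ker\ell$}. Let $h(y,t)\in[0,1]$ be continuous, with continuous partial derivative $h'=\partial_th$, and suppose that $h$ vanishes near $\pi(B\cap K)$. Then
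\begin{equation}\label{basic}
\Big|\int\big(h(\pi(x))\dvg Y+h'(\pi(x))\,Y\cdot e\big)\,dV\Big|
\le\int h(\pi(x))\big(|Y|+|D_SY|\big)\,d\kappa .
\end{equation}
For smooth $h$ this is \eqref{curv} applied to $h(\pi(x))Y$. The derivatives of $h$ in $y$ do not appear, because $\ell(Y)=0$. The general case follows by mollifying $h$.

If $B$ is thin, then $\ell(B\cap K)$ is a compact null set. We choose $h_j=h_j(y)$ vanishing near this set and converging to $1$ off it. Thus $h_j'=0$.

If $B\subset\Gamma$, we fix a smooth non-decreasing function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We put
\[
h_j^\pm(y,t)=\vartheta\big(\pm j(t-g_\pi(y))\big).
\]
Thus $\pm(h_j^\pm)'\ge0$, and $h^\pm_j$ converges to the characteristic function of $\Omega^\pm_\pi$.

\begin{lemma}[finiteness of the mass]\label{mass}
$V(K\times G)<\infty$ for every compact $K\subset U$. Consequently $\kappa$ is a Radon measure on $U\times G$, with $\kappa(B\times G)=0$.
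\end{lemma}

\begin{proof}
It suffices to show that each $(x_0,S_0)\in B\times G$ has a neighbourhood of finite measure. We may take $x_0=0$.

We claim that there are $\ell\in\D$ with $S_0\in G_\ell$, a unit vector $e\in S_0\cap\ker\ell$, and $R>0$, such that $\overline B_R(0)\subset U$ and $Re\notin B$. If $B$ is thin, then $B\cap S_0$ is relatively closed and has no interior in $S_0$, since it has null image under a map that is surjective on $S_0$. So the claim follows from \eqref{lines}. If $B\subset\Gamma$, then $\ell$ is injective on $\Gamma$. So any $\ell\in\D$ with $S_0\in G_\ell$ will do, with either sign of $e$.

For $\e>0$ put
\[
q(x)=e\cdot x+\e-\e^{-1}|x-(e\cdot x)e|^2,\qquad \chi(x)=q_+(x)^2\,\xi(e\cdot x),
\]
where $\xi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,R]$ and to $0$ on $[R+\e,\infty)$. We fix $\e$ so small that $K=\spt\chi$ lies in $U$ and $K_1=K\cap\{e\cdot x\ge R\}$ misses $B$. Note that $\chi(0)>0$ and $e\cdot\nabla q=1$.

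For $S$ near $S_0$, let $v(S)$ be the unit vector in $S\cap\ker\ell$ that is close to $e$. Choose a smooth $\beta:G\to[0,1]$ with $\beta(S_0)=1$. We take its support so small that $v\cdot e>0$ and $v\cdot\nabla q\ge\frac12$ on $K\times\spt\beta$. Then, for some $c_0>0$,
\[
v\cdot\nabla\chi\ge q_+\ge c_0\chi\qquad\text{on }(K\setminus K_1)\times\spt\beta .
\]
The field $Y=\chi\beta^pv$ satisfies $Y\cdot e\ge0$ and $|Y|+|D_SY|\le C\chi\beta^{p-1}$. We use it in \eqref{basic}, with $h=h_j$ or $h=h_j^+$. The term containing $h'$ is non-negative, and so
\[
c_0\int h\chi\beta^p\,dV\le C\,V(K_1\times G)+C\kappa_0(K\times G)+C\int h\chi\beta^{p-1}a\,dV ,
\]
with $C$ independent of $j$. By Young's inequality, the last term is at most
\[
\frac{c_0}2\int h\chi\beta^p\,dV+C\int_{K\times G}a^p\,dV.
\]
The first integral here is finite, because $h(\pi(x))\chi(x)$ has compact support in $U\setminus B$. We can therefore absorb it, and $\int h\chi\beta^p\,dV$ is bounded independently of $j$.

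Now let $j\to\infty$, and note that $\spt\beta\subset G_\pi$. If $B$ is thin, Fatou's lemma and Lemma~\ref{ac} give $\int\chi\beta^p\,dV<\infty$, as required. If $B\subset\Gamma$, we find that the part of $V$ over $\Omega^+_\pi$ is finite near $(0,S_0)$. Replacing $e$ by $-e$ gives the same for the part over $\Omega_\pi^-$. By Lemma~\ref{ac}, there is no mass over $\pi(\Gamma)$ near $(0,S_0)$.
\end{proof}

\begin{theorem}[Removable Sets]\label{removable}
Let $V$ satisfy \eqref{curv} and \eqref{finite}, and let $B$ be thin. Then $V$ is a varifold in $U$, and for every tangent field $Y$ on $U$
\begin{equation}\label{limit}
\int\dvg Y\,dV=\lim_{j\to\infty}\int\dvg(\zeta_jY)\,dV .
\end{equation}
In particular, \eqref{curv} holds for all tangent fields on $U$, with the same $\kappa$. If $V$ is stationary in $U\setminus B$, then it is stationary in $U$.
\end{theorem}

\begin{proof}
By Lemma~\ref{mass}, $V$ is a varifold in $U$. By Lemma~\ref{span}, $Y=\sum_iY_i$, where $Y_i=(\alpha_i\cdot Y)\tau_i$ takes values in $\ker\ell_i$. Apply \eqref{basic} to $Y_i$ with $h=h_j$. By Lemma~\ref{ac}, $h_j(\pi(x))\to1$ for $V$-almost every $(x,S)$ with $\tau_i(S)\neq0$. Using dominated convergence and summing over $i$, we obtain
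\[
\Big|\int\dvg Y\,dV\Big|\le C\int\big(|Y|+|D_SY|\big)\,d\kappa
\]
for all tangent fields on $U$, where $C$ depends only on $\D$.

We now replace $Y$ by $(1-\zeta_j)Y$. No derivative of $\zeta_j$ appears on the right hand side, which therefore tends to $0$, because $\kappa(B\times G)=0$. This proves \eqref{limit}. Taking $Y=SX$ gives $\delta V(X)=\lim_j\delta V(\zeta_jX)$, and the remaining statements follow.
\end{proof}

\begin{remark}
Stationarity for any $C^2$ parametric integrand $F(x,S)$ is preserved in the same way. Indeed, the first variation is then $\int\big(\nabla_xF\cdot X+\langle B_F,DX\rangle\big)\,dV$, where the matrix $B_F(x,S)$ is $C^1$ and satisfies $B_F=B_FS$ (see \cite{ddg}). So $Y=B_F^TX$ is a tangent field, and $\dvg Y-\langle B_F,DX\rangle$ contains no derivative of $X$.
\end{remark}

\begin{remark}\label{necessary}
Stationarity alone does not make thin sets removable. Let $B=E^N$ and $m$ be as in Remark~\ref{thinsets}, and let $u$ be the Newtonian potential with $\Delta u=m$. Then $\nabla u$ is bounded. For a unit vector $e$, the bounded symmetric matrix field
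\[
\Sigma=e\otimes\nabla u+\nabla u\otimes e-(e\cdot\nabla u)I
\]
satisfies $\dvg\Sigma=e\,m$. The projections $S\in G$ span the symmetric matrices. So there is a linear map $\Sigma\mapsto\phi_\Sigma\in C(G)$ with $\int_G\phi_\Sigma(S)\,S\,dS=\Sigma$, where $dS$ is the invariant measure. For a large constant $\Lambda$,
\[
V=\big(\Lambda+\phi_{\Sigma(x)}(S)\big)\,dx\,dS
\]
is a varifold with $\delta V(X)=-\int e\cdot X\,dm$. It is stationary away from the thin set $B$, but not across it.
\end{remark}

\subsection*{Lipschitz boundaries}
The next result corresponds to \cite[Theorem 3.1]{bo}.

\begin{theorem}[First Variation Formula]\label{firstvar}
Let $V$ satisfy \eqref{curv} and \eqref{finite}, and let $B$ lie in a Lipschitz graph with constant $L$. Then $V$ is a varifold in $U$. Moreover, there are a Radon measure $\sigma$ on $B\times G$ and a Borel unit vector field $\eta(x,S)\in S$ such that
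\begin{equation}\label{fv}
\int\dvg Y\,dV=\lim_{j\to\infty}\int\dvg(\zeta_jY)\,dV+\int Y\cdot\eta\,d\sigma
\end{equation}
for every tangent field $Y$ on $U$. For all $0\le\chi\in C^1_c(U)$,
\begin{equation}\label{trace}
\int\chi\,d\sigma\le c\int|S\nabla\chi|\,dV+c\int\chi\,d\kappa,\qquad c=c(N,k,L).
\end{equation}
In particular, $\|\delta V\|$ is a Radon measure in $U$. If $V$ has generalized mean curvature $H$ in $U\setminus B$, then
\[
\delta V(X)=-\int X\cdot H\,dV+\int X\cdot\eta\,d\sigma\qquad\text{for all }X\in C^1_c(U;\R^N).
\]
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{mass}. Let $\tau$ be one of the fields of Lemma~\ref{span}, with its $\ell$, $e$ and $\pi$. These depend only on $N$, $k$ and $L$. Consider the non-negative measures
\[
\nu_j=\big(|(h_j^+)'|+|(h_j^-)'|\big)(\pi(x))\;(\tau\cdot e)\,V .
\]
Each $(h_j^\pm)'$ has a fixed sign. So \eqref{basic}, used with $Y=\chi\tau$ and with $h=h_j^+$ and $h=h_j^-$ in turn, shows that $\nu_j$ satisfies \eqref{trace} in place of $\sigma$. A subsequence therefore converges to a Radon measure $\nu_\tau$ on $U\times G$, which satisfies the same bound.

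Next, let $f\in C^1_c(U\times G)$, and use \eqref{basic} with $Y=f\tau$ and $h=h_j^++h_j^-$. Let $j\to\infty$ along the subsequence. By Lemma~\ref{ac},
\[
\Big|\int\dvg(f\tau)\,dV\Big|\le\int\big(|f\tau|+|D_S(f\tau)|\big)\,d\kappa+\int|f|\,d\nu_\tau .
\]
We sum these inequalities, with $\tau=\tau_i$ and $f=\alpha_i\cdot Y$. For every tangent field $Y$ on $U$ this gives
\begin{equation}\label{sum}
\Big|\int\dvg Y\,dV\Big|\le c\int\big(|Y|+|D_SY|\big)\,d\kappa+\int|Y|\,d\nu ,
\end{equation}
where $\nu=c\sum_i\nu_{\tau_i}$ satisfies \eqref{trace}.

Applying \eqref{sum} to $(\zeta_j-\zeta_l)Y$ shows that the limit in \eqref{fv} exists. Applying it to $(1-\zeta_j)Y$, and recalling that $\kappa(B\times G)=0$, we get
\[
\Big|\int\dvg Y\,dV-\lim_{j\to\infty}\int\dvg(\zeta_jY)\,dV\Big|\le\int_{B\times G}|Y|\,d\nu .
\]
By the Hahn--Banach theorem, the linear functional on the left equals $\int_{B\times G}Y\cdot\eta_0\,d\nu$ for some Borel field with $|\eta_0|\le1$. We take $\sigma$ to be the restriction of $|S\eta_0|\,\nu$ to $B\times G$, and $\eta=S\eta_0/|S\eta_0|$. The last two statements follow by taking $Y=SX$. Here $H$ is locally integrable in $U$ by \eqref{curv} and Lemma~\ref{mass}.
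\end{proof}

\section{Boundary Regularity Theorem}\label{sec4}

Sheets of higher multiplicity can branch, so we need multiple-valued graphs. The distance between two sums of $Q$ Dirac masses will be the \emph{matching distance}, that is, the least total length of a pairing of their atoms. For $S\in G_\pi$, we write $J(S)=|\det(\pi|_S)|$.

\begin{definition}
Let $\pi:\R^N\to\R^k$ be linear, and let $O\subset\R^k$ be open. A \emph{$Q$-valued $C^{1,\gamma}$ graph over $\overline O$} is a map
\[
\overline O\ni z\mapsto F(z)=\sum_{i=1}^Q\delta_{(f_i(z),S_i(z))},\qquad \pi(f_i(z))=z,\quad S_i(z)\in G_\pi,
\]
such that $F$ is $\gamma$-H\"older continuous, $f=\sum_i\delta_{f_i}$ is Lipschitz, and $Df_i=(\pi|_{S_i})^{-1}$ almost everywhere. Its varifold is $\mathbf v(F)=\int_O J^{-1}F(z)\,dz$.
\end{definition}

\begin{theorem}\label{main}
Let $V$ be an integral varifold satisfying \eqref{curv} and \eqref{finite}, with $\kappa_0=0$ and $p>k$, and put $\gamma=1-k/p$. Let $B$ lie in a Lipschitz graph $\Gamma$, and let $b\in\Gamma\cap U$.

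Then there are finitely many planes $T_j$, maps $\pi_j$ of the form \eqref{pi} with $T_j\in G_{\pi_j}$, integers $Q_j^\pm\ge0$, and $Q_j^\pm$-valued $C^{1,\gamma}$ graphs $F_j^\pm$ over a neighbourhood of $\pi_j(b)$ in $\overline{\Omega^\pm_{\pi_j}}$, such that the following hold.
\begin{itemize}
\item[(i)] $V=\sum_j\big(\mathbf v(F_j^+)+\mathbf v(F_j^-)\big)$ in some ball $B_r(b)$.
\item[(ii)] $F_j^\pm(\pi_j(b))=Q_j^\pm\,\delta_{(b,T_j)}$.
\item[(iii)] For $z\in\pi_j(\Gamma)$, the measures $F_j^+(z)$ and $F_j^-(z)$ agree outside $B\times G$.
\end{itemize}
\end{theorem}

\begin{remark}
It follows that the area ratios are bounded near $b$. If $\Gamma$ is differentiable at $b$, then $V$ has a unique tangent cone there, which is a sum of half-planes. If $\sum_j(Q_j^++Q_j^-)=1$, then $V$ is a single graph with boundary $\Gamma$. For $\Gamma$ of class $C^{1,\alpha}$, this is the $C^{1,\min\{\alpha,\gamma\}}$ manifold with boundary of \cite{al2,bo}. Taking $B=\emptyset$, and any $\Gamma$ through $b$, gives interior regularity, as in \cite{hu2}.
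\end{remark}

Let $V$ be as in Theorem~\ref{main}, carried by the rectifiable set $M\subset U\setminus B$ with integer multiplicity $\theta$. Fix $\pi$ of the form \eqref{pi}, with $\ell\in\D$. On $W=U\times G_\pi$, define the fibre measures
\[
\lambda_z=\sum_{x\in M\cap\pi^{-1}(z),\ T_xM\in G_\pi}\theta(x)\,\delta_{(x,T_xM)},\qquad z\in\R^k .
\]
By the area formula,
\begin{equation}\label{area}
\int_W\varphi J\,dV=\int_{\R^k}\lambda_z(\varphi)\,dz .
\end{equation}
We write $\|\psi\|_{\rm Lip}=\sup|\psi|+\operatorname{Lip}\psi$.

\begin{lemma}\label{fibre}
On each $\Omega_\pi^\pm$, the map $z\mapsto\lambda_z$ agrees almost everywhere with a vaguely continuous map $z\mapsto\lambda_z^\pm$, defined on $\overline{\Omega_\pi^\pm}$. Each $\lambda^\pm_z$ is a locally finite sum of Dirac masses on $W$, with integer weights, lying over $z$. If $\psi\ge0$ is Lipschitz and supported in a compact set $K\subset W$, then
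\begin{equation}\label{holder}
\big|\lambda^\pm_z(\psi^p)^{1/p}-\lambda^\pm_{z'}(\psi^p)^{1/p}\big|\le C_K\|\psi\|_{\rm Lip}\,|z-z'|^\gamma .
\end{equation}
For $z\in\pi(\Gamma)$, the measures $\lambda_z^+$ and $\lambda^-_z$ agree outside $B\times G$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(W)$ be supported in $K$, and let $h\in C_c^1(\Omega^\pm_\pi)$. Then
\[
Y=h(\pi(x))\,\varphi\,J\,(\pi|_S)^{-1}e_i
\]
is a tangent field on $U\setminus B$. By \eqref{curv} and \eqref{area}, the function $z\mapsto\lambda_z(\varphi)$ belongs to $W^{1,1}(\Omega_\pi^\pm)$, and almost everywhere
\begin{equation}\label{w11}
|\nabla_z\lambda_z(\varphi)|\le C_K\,\lambda_z\big(|\nabla_x\varphi|+a|\varphi|+a|D_S\varphi|\big).
\end{equation}
Take $\varphi=\psi^p$, where $\psi\ge0$ is $C^1$. H\"older's inequality on the fibre gives
\[
|\nabla_z\lambda_z(\psi^p)|\le C_K\|\psi\|_{C^1}\,\lambda_z(\psi^p)^{1-1/p}\,\lambda_z\big((1+a)^p\mathbf 1_K\big)^{1/p}.
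\]
Apply the chain rule to $(\lambda_z(\psi^p)+\e)^{1/p}$ and let $\e\to0$. Using \eqref{area} again, we see that $w(z)=\lambda_z(\psi^p)^{1/p}$ satisfies
\[
\|w\|_{W^{1,p}(\Omega^\pm_\pi)}\le C_K\|\psi\|_{C^1}\Big(\int_K(1+a)^p\,dV\Big)^{1/p}.
\]
The last integral is finite, by \eqref{finite} and Lemma~\ref{mass}. Since $p>k$ and $\Omega^\pm_\pi$ is a Lipschitz domain, Morrey's inequality shows that $w$ has a representative with $\|w\|_{C^{0,\gamma}}\le C_K\|\psi\|_{C^1}$.

Exhaust $W$ by compact sets. For each of them, choose a countable $C^1$-dense family among the non-negative $C^1$ functions supported in it. Discard the null set of those $z$ at which one of the resulting functions $w$ differs from its representative. For the remaining $z$ we have $\lambda_z(K)\le C_K$ for every compact $K$. By approximation, \eqref{holder} holds at these points for all Lipschitz $\psi\ge0$.

The functions $\psi^p$ are dense among the non-negative functions in $C_c(W)$. So $z\mapsto\lambda_z$ extends to a vaguely continuous map on $\overline{\Omega^\pm_\pi}$, which still satisfies \eqref{holder}. Locally finite sums of Dirac masses with integer weights form a vaguely closed class.

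Finally, suppose that $\spt\psi$ misses $B\times G$. Then we may take any $h\in C^1_c(\R^k)$ above, so $w$ is continuous across $\pi(\Gamma)$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $T\in G$. Choose $\ell\in\D$ with $T\in G_\ell$, and a unit vector $e\in T\cap\ker\ell$, so that $T\in G_\pi$. Let $z_0=\pi(b)$ and $Q^\pm=\lambda^\pm_{z_0}(\{(b,T)\})$. Write $D_s$ for the ball of radius $s$ about $(b,T)$ in $\R^N\times G$.

Choose $\delta<1$ such that $\overline D_{3\delta}$ lies in $W$ and contains no atom of $\lambda_{z_0}^\pm$ other than $(b,T)$. The measures $\lambda_z^\pm$ are integer valued and depend continuously on $z$. So for $z$ near $z_0$ we have
\[
\lambda_z^\pm(\overline D_{3\delta}\setminus D_\delta)=0,\qquad\lambda^\pm_z(D_\delta)=Q^\pm .
\]
Let $F^\pm(z)$ be the restriction of $\lambda_z^\pm$ to $D_\delta$. We show that this is a $Q^\pm$-valued $C^{1,\gamma}$ graph near $z_0$. We drop the sign, and assume that $Q\ge1$.

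\emph{$F$ is H\"older continuous.} Let $C$ be twice the constant in \eqref{holder} for $K=\overline D_{3\delta}$. For distinct $z,z'$ put $\rho=2pQC|z-z'|^\gamma$. If $z$ and $z'$ are close to $z_0$, then $\rho\le\delta$. Consider the atoms of $F(z)$ and $F(z')$ together, and join any two whose distance is less than $\rho$. Let $Z$ be a connected component of the resulting graph. Its diameter is at most $2Q\rho$.

The function $\psi=(\rho-\dist(\cdot,Z))_+$ equals $\rho$ on $Z$ and vanishes at all the other atoms. Let $n$ and $n'$ be the masses that $F(z)$ and $F(z')$ give to $Z$. Then \eqref{holder} yields
\[
|n^{1/p}-(n')^{1/p}|\le\frac{C|z-z'|^\gamma}{\rho}=\frac1{2pQ}.
\]
The $p$-th roots of distinct integers in $[0,Q]$ differ by at least $1/(pQ)$, so $n=n'$. We can therefore pair the atoms within each component. The matching distance between $F(z)$ and $F(z')$ is thus at most $2Q^2\rho$.

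\emph{$f$ is Lipschitz, with the stated derivative.} The part of $M$ with tangent planes in $G_\pi$ is covered, up to a null set, by countably many $C^1$ sections of $\pi$. The multiplicities are integers. Hence almost all of the domain of $F$ splits into countably many measurable sets, on each of which
\[
F(z)=\sum_{i=1}^Q\delta_{(s_i(z),S_i(z))},
\]
where the $s_i$ are $C^1$ maps with $Ds_i=(\pi|_{S_i})^{-1}$. These derivatives are uniformly bounded, because $\overline D_{3\delta}\subset W$.

Let $\phi\in C^1(\R^N)$ with $|\nabla\phi|\le1$. Apply \eqref{w11} to the product of $\phi$ with a cut-off that equals $1$ on $D_\delta$ and is supported in $D_{3\delta}$. This shows that $z\mapsto\sum_i\phi(f_i(z))$ is a Sobolev function. Its gradient equals its approximate gradient almost everywhere, and by the preceding paragraph this is bounded independently of $\phi$. Any two points of $\Omega_\pi^\pm$ are joined in $\Omega_\pi^\pm$ by a path of length comparable to their distance. So these functions are uniformly Lipschitz near $z_0$. By Kantorovich duality, $f$ is Lipschitz for the matching distance. At the density points of the sets above, $f$ is then differentiable with $Df_i=(\pi|_{S_i})^{-1}$.

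\emph{Conclusion.} By \eqref{area}, $V=\mathbf v(F^+)+\mathbf v(F^-)$ in a neighbourhood of $(b,T)$ in $U\times G$. In that neighbourhood, the only possible point of $\spt V$ over $b$ is $(b,T)$. Since $T$ was arbitrary and $G$ is compact, $\spt V\cap(\{b\}\times G)$ consists of finitely many points $(b,T_j)$.

Choose the corresponding balls $D_{3\delta}$ to be disjoint. For small $r$, the set $\spt V\cap(B_r(b)\times G)$ lies in the union of the balls $D_\delta$, and this gives (i). Statement (ii) holds by construction, and (iii) is the last statement of Lemma~\ref{fibre}.
\end{proof}

We end with the consequences for minimal submanifolds.

\begin{corollary}\label{minimal}
Let $B$ be thin, and let $M$ be a $k$-dimensional minimal submanifold, properly immersed in $U\setminus B$, with $\int_M|A|^q<\infty$.
\begin{enumerate}
\item If $q\ge1$, then $M$ has locally finite area in $U$ and is stationary in $U$.
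\item If $q>k$, then near each point of $U$ it is a finite sum of multiple-valued $C^{1,1-k/q}$ graphs over $k$-dimensional balls.
\item If $q=k\ge3$ and $M$ is an embedded hypersurface, then $\overline M\cap U$ is a smooth embedded minimal hypersurface.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Remark~\ref{examples} and Theorem~\ref{removable}. That theorem also shows that \eqref{curv} holds on all of $U$. So for (2) we may apply Theorem~\ref{main} with $B=\emptyset$. By (iii), the graphs $F_j^+$ and $F_j^-$ then fit together.

For (3) we use the following results of Wickramasekera \cite[Section 3]{wi}. Consider stationary integral varifolds of codimension one with two properties. The regular part satisfies the stability inequality $\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$ for compactly supported $\zeta$. There is no classical singularity, that is, no singular point near which the support is a union of $C^{1,\alpha}$ hypersurfaces-with-boundary meeting only along a common boundary. For such varifolds:
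\begin{itemize}
\item the singular set has dimension at most $k-7$;
\item under local mass bounds the class is compact, with smooth convergence away from the singular set of the limit;
\item a point at which some tangent cone is a multiple of a hyperplane is regular.
\end{itemize}

By (1), the varifold $V$ of $M$ is stationary in $U$, and its singular set lies in $B$. It has no classical singularity. Indeed, a $C^1$ submanifold of dimension $k-1$ has image of positive measure under an open dense set of maps $\ell$, and so is not thin. The regular part of $V$ differs from $M$ by a null set. On it, the H\"older and Michael--Simon \cite{ms} inequalities give
\[
\int|A|^2\zeta^2\le c\Big(\int_{\spt\zeta}|A|^k\Big)^{2/k}\int|\nabla\zeta|^2 .
\]
So the stability inequality holds in a small ball about any point $x\in\overline M\cap U$.

Since $\int_{B_r(x)}|A|^k\to0$ as $r\to0$, the regular part of any tangent cone at $x$ is flat. The singular set of the cone has dimension at most $k-7$, so each component of its regular part is dense in a hyperplane through the origin. Two distinct such hyperplanes would meet in a singular set of dimension $k-1$. The cone is therefore a multiple of one hyperplane, and $x$ is a regular point.
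\end{proof}

\end{document}
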